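\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}

\title{Universality of Spectrally Arbitrary Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix pattern of order $n$ is spectrally arbitrary over a field if every monic polynomial of degree $n$ is the characteristic polynomial of a matrix with that pattern. This property is expressed by a $\forall\exists$ sentence. We prove the converse: every $\forall\exists$ sentence about fields is equivalent, in all fields with at least three elements, to the spectral arbitrariness of one irreducible zero-nonzero pattern. The same holds for ordered fields and sign patterns. In particular, there are irreducible patterns that are spectrally arbitrary over $\R$ but not over $\C$, and over $\Q$ but not over $\R$. This answers two questions of Melvin and a question of Shitov. It also follows that recognizing spectrally arbitrary patterns is $\forall\exists\R$-complete over $\R$ and undecidable over $\Q$. For these patterns a strong property is available for every polynomial outside one coordinate subspace, while on that subspace realizability amounts to a prescribed system of equations.
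\end{abstract}

\noindent{\bf Keywords} spectrally arbitrary patterns, sign patterns, zero-nonzero patterns, inverse eigenvalue problems, strong properties, field extensions, universality.

\noindent{\bf AMS subject classification} 15A18, 15A29, 15B35, 05C50, 12L05, 68Q17.

\section{Introduction}\label{s:intro}

\subsection{Motivation}\label{ss:motiv}

A \emph{zero-nonzero pattern} is a square matrix with entries in $\{0,*\}$, and a \emph{sign pattern} is a square matrix with entries in $\{0,+,-\}$. The first describes matrices over any field $\F$, with $*$ marking the nonzero entries. The second describes matrices over an ordered field. A pattern \emph{realizes} a polynomial over $\F$ if some matrix over $\F$ with that pattern has that characteristic polynomial. A pattern of order $n$ is \emph{spectrally arbitrary} over $\F$ if it realizes every monic polynomial of degree $n$ in $\F[t]$, and it is \emph{potentially nilpotent} if it realizes $t^n$.

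Spectrally arbitrary patterns were introduced by Drew, Johnson, Olesky and van den Driessche \cite{DJOD}; see \cite{COD} for a survey. Two basic problems are to recognize them and to understand how the property depends on the field. This paper addresses both.

Our approach has a parallel in the work of Gupta, Hogben, Shader and Wong \cite{GHSW} on the inverse symplectic eigenvalue problem of a graph. They use a \emph{strong property}, which asserts that a certain linearization is surjective, to realize every spectrum outside a degenerate set. For graphs of order four, this reduces spectral arbitrariness to the solvability of one polynomial system, the one that describes the degenerate spectrum. Our construction runs in the opposite direction. We start with an arbitrary polynomial system and build a pattern for which spectral arbitrariness reduces to that system.

\subsection{Summary of contributions}\label{ss:contributions}

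A \emph{$\forall\exists$ sentence} has the form $\forall\bx\,\exists\bx'\,\varphi(\bx,\bx')$, where $\varphi$ is a Boolean combination of conditions $e=0$ and $e>0$, and each $e$ is written using variables, $0$, $1$, $+$, $-$ and multiplication. The sentence is \emph{order-free} if no condition $e>0$ occurs. We write $\A^*$ for the zero-nonzero pattern underlying a sign pattern $\A$. Our main result is the following.

\begin{thm}[Universality Theorem]\label{t:main}
From a $\forall\exists$ sentence $\Phi$ one can construct in polynomial time an irreducible Hessenberg sign pattern $\A_\Phi$ with the following properties.
\begin{enumerate}[$(a)$]
\item For every ordered field $\F$, the pattern $\A_\Phi$ is spectrally arbitrary over $\F$ if and only if $\Phi$ is true in $\F$.
\item If $\Phi$ is order-free, then for every field $\F$ with at least three elements, $\A_\Phi^*$ is spectrally arbitrary over $\F$ if and only if $\Phi$ is true in $\F$.
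\item If $\Phi$ has no universal quantifiers, then $(a)$ and $(b)$ also hold with ``potentially nilpotent'' in place of ``spectrally arbitrary.''
\end{enumerate}
\end{thm}

The theorem and the tools in its proof give the following.
\begin{enumerate}
\renewcommand{\labelenumi}{$\circ$}
\item Irreducible patterns that are spectrally arbitrary over $\R$ but not $\C$, and over $\Q$ but not $\R$ (Corollary~\ref{c:QRC}).
\item A characterization of the classes of fields over which a pattern can be spectrally arbitrary (Corollary~\ref{c:classes}).
\item The exact complexity of recognizing spectrally arbitrary patterns over $\R$, and the undecidability of this problem over $\Q$ (Corollaries~\ref{c:complexity} and~\ref{c:undecidable}).
\item An irreducible spectrally arbitrary pattern of order $48$ with a superpattern that is not potentially nilpotent (Corollary~\ref{c:super}).
\end{enumerate}

\subsection{Primer on spectrally arbitrary patterns}\label{ss:primer}

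A \emph{superpattern} of a pattern is obtained by making some, possibly none, of its zero entries nonzero. Regard the $n$ non-leading coefficients of the characteristic polynomial of a real $n\times n$ matrix $M$ as functions of the nonzero entries of $M$. We say that $M$ has the \emph{strong property} if the Jacobian matrix of these functions has rank $n$ at $M$.

The next result is the nilpotent-Jacobian method of \cite{DJOD,BMOD}. It is the counterpart for patterns of the Supergraph and Bifurcation Theorems of \cite{GHSW}. See \cite{GS,FHLS} for its relation to the other strong properties.

\begin{prop}\label{p:NJ}
Let $M$ be a real matrix with the strong property, and let $\A$ be a superpattern of its sign pattern. Then $\A$ realizes every real monic polynomial sufficiently close to the characteristic polynomial of $M$. If $M$ is nilpotent, then $\A$ is spectrally arbitrary over $\R$ and $\A^*$ is spectrally arbitrary over $\C$.
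\end{prop}

\begin{proof}
Give the new entries small values of the required signs, and adjust the old entries by the Implicit Function Theorem, over $\R$ or over $\C$. For the last statement, note that multiplying a matrix by $\epsilon>0$ preserves its pattern and multiplies the coefficient of $t^{n-j}$ by $\epsilon^j$.
\end{proof}

Thus the standard method for proving spectral arbitrariness cannot produce a pattern that works over $\R$ and fails over $\C$.

We briefly recall the work closest to ours. Spectrally arbitrary patterns were studied over $\C$ by McDonald and Yielding \cite{MY}, over finite fields by Bodine and McDonald \cite{BM}, and over a range of fields by Melvin \cite{Mel}. McDonald and Melvin \cite[Conjecture 6]{MM} conjectured that spectral arbitrariness passes from a field to each of its extensions. Shitov \cite{Sh3} disproved this with a reducible pattern and the extension $\C\subset\C(x)$, using the fact that a reducible matrix has a reducible characteristic polynomial. In the same paper he observed that spectral arbitrariness is expressed by a first-order sentence of the form $\forall\exists$. He deduced that it does not distinguish $\C$ from the field of algebraic numbers, or $\R$ from the field of real algebraic numbers.

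Shitov \cite{Sh1} also disproved the superpattern conjecture \cite[Conjecture 16]{DJOD}, again with a reducible pattern. One block of his example has a characteristic polynomial in which one coefficient divides another. The switch in Section~\ref{ss:switch} develops that idea.

\subsection{Questions investigated}\label{ss:questions}

We consider the following questions.
\begin{enumerate}[(a)]
\item Is there a zero-nonzero pattern that is spectrally arbitrary over $\R$ but not over $\C$?
\item Is there a zero-nonzero pattern that is spectrally arbitrary over $\Q$ but not over $\R$?
\item Does the conjecture of McDonald and Melvin hold for irreducible patterns?
\item How hard is it to decide whether a pattern is spectrally arbitrary?
\end{enumerate}
Questions (a) and (b) are due to Melvin \cite{Mel} and are recorded as open in \cite[Questions 5 and 6]{Sh3}. Question (c) is posed in \cite[Section 3]{Sh3}. The answers to (a) and (b) are yes, and the answer to (c) is no.

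In Section~\ref{s:schemes} we construct patterns in which all but a chosen set of coefficients can be assigned freely. In Section~\ref{s:systems} we rewrite an arbitrary system of equations as a list of conditions on products of quadratic polynomials. Section~\ref{s:main} combines the two and proves Theorem~\ref{t:main}. The four questions are answered in Section~\ref{s:apps}.

\subsection{Notation and terminology}\label{ss:notation}

We write $[i,j]$ for the \emph{interval} $\{i,i+1,\dots,j\}$, and call its cardinality its \emph{length}. The coefficient of $y^j$ in a polynomial $P$ is $[y^j]P$. A monic polynomial is written $f=t^n+f_1t^{n-1}+\dots+f_n$. It is the characteristic polynomial of $M$ if and only if
\[
\det(I-yM)=1+f_1y+\dots+f_ny^n .
\]
A pattern is \emph{Hessenberg} if it is zero above the superdiagonal. It is \emph{irreducible} if its digraph, which has an arc $i\to j$ for each nonzero entry $(i,j)$, is strongly connected.

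We treat two cases at once. In the \emph{ordered case}, $\F$ is an ordered field and patterns are sign patterns. In the \emph{unordered case}, $\F$ is a field with at least three elements, sentences are order-free, each sign pattern $\A$ is read as $\A^*$, and the words ``positive'' and ``negative'' both mean ``nonzero.'' In either case,
\begin{equation}\label{eq:sum}
\text{each element of $\F$ is the sum of a positive and a negative element.}
\end{equation}
In the unordered case this holds because $c=a+(c-a)$ for any $a\notin\{0,c\}$.

\section{Interval patterns and schemes}\label{s:schemes}

\subsection{Interval patterns}\label{ss:interval}

Let $\I$ be a set of subintervals of $[1,n]$ that includes $[1,n]$, and give each member of $\I$ a sign. The \emph{interval pattern} of $\I$ has $+$ in each position $(i,i+1)$. For each $[i,j]\in\I$, its entry $(j,i)$ has the sign opposite to that of $[i,j]$. All other entries are zero. This pattern is Hessenberg, and it is irreducible because $[1,n]\in\I$.

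For a matrix $M=[m_{ij}]$ with this pattern, the \emph{weight} of $K=[i,j]\in\I$ is
\[
\omega_K=-m_{ji}\,m_{i,i+1}m_{i+1,i+2}\cdots m_{j-1,j}.
\]
Each weight has the sign of its interval. Every choice of weights with these signs occurs, as we see by taking the superdiagonal entries to be $1$. The next formula is the usual cycle expansion of the determinant.

\begin{lem}\label{l:det}
If $M$ has the interval pattern of $\I$, then
\[
\det(I-yM)=\sum_{\mathcal K}\ \prod_{K\in\mathcal K}\omega_K\,y^{|K|},
\]
where $\mathcal K$ runs over all sets of pairwise disjoint members of $\I$, including the empty set.
\end{lem}

\begin{proof}
The determinant is a sum over sets of disjoint cycles of the digraph of $M$. A cycle of length $\ell$ contributes the factor $-y^\ell$ times the product of its entries. Consider a cycle with least vertex $i$ and greatest vertex $j$. An arc increases the vertex by at most one, so the cycle visits $i,i+1,\dots,j$ in this order and then returns directly to $i$. Hence the cycles correspond to the members of $\I$.
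\end{proof}

\subsection{Schemes}\label{ss:schemes}

\begin{defn}\label{d:scheme}
Let $m\ge5$ and $n=3m$. A \emph{scheme} of order $n$ consists of a set $S\subseteq[5,2m-1]$ of \emph{controlled degrees} and five polynomials
\begin{gather*}
L=1+\ell_1y+\ell_2y^2+\ell_3y^3+\ell_4y^4+L_0,\\
R=1+ry+R_0,\qquad T=1+T_0+\nu y^m,\\
V=\sum_{j\in[5,2m]\setminus S}v_jy^j,\qquad W=\sum_{j\in[2m,n]}w_jy^j .
\end{gather*}
The terms of $L_0$ have degrees in $[5,m-1]$, and those of $R_0$ and $T_0$ have degrees in $[2,m-1]$. The coefficients of all the nonconstant terms are distinct variables, and each has one of the types \emph{positive}, \emph{negative} and \emph{free}.

The coefficients of $L_0$, $R_0$ and $T_0$ are the \emph{main} variables, and their types are part of the data. The others are the \emph{auxiliary} variables. Among these, $\ell_1$, $\nu$ and $v_{2m}$ are positive, $r$ and $w_n$ are negative, and the rest are free.

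Define polynomials $c_1,\dots,c_n$ in these variables by
\begin{equation}\label{eq:scheme}
(LR+V)\,T+W=1+c_1y+\dots+c_ny^n .
\end{equation}
The scheme is \emph{separated} if $c_j$ involves only main variables for every $j\in S$.
\end{defn}

Values assigned to the variables are always required to respect the types. A free variable may take any value in $\F$, including zero.

\begin{lem}\label{l:pattern}
For every scheme of order $n$ there is an interval pattern of order $n$, independent of $\F$, that realizes $f$ if and only if the variables can be assigned values with $c_j=f_j$ for all $j$.
\end{lem}

\begin{proof}
Give each of the five polynomials a \emph{core} and a \emph{span} as follows.
\[
\begin{array}{c|c|c}
 &\text{core}&\text{span}\\ \hline
L&\{m-1\}&[1,m]\\
R&\{m+2\}&[m+1,2m]\\
T&\{2m+2\}&[2m+1,3m]\\
V&[m-1,m+2]&[1,2m]\\
W&[m-1,2m+2]&[1,3m]
\end{array}
\]
The \emph{class} of a polynomial is the set of intervals that contain its core and lie in its span. No interval belongs to two classes. A core contains neither endpoint of its span. Hence a class has at least two intervals of each length strictly between the lengths of its core and its span, and one of each extreme length. By Definition~\ref{d:scheme}, the only variables whose degree is an extreme length are $\ell_1,r,\nu,v_{2m}$ and $w_n$, and none of them is free.

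For a positive or negative variable of degree $j$, put into $\I$ one interval of length $j$ from the class of its polynomial, with the sign of the variable. For a free variable of degree $j$, put in two such intervals, with opposite signs. The interval of $w_n$ is $[1,n]$. Given a matrix with the resulting pattern, assign to each variable the total weight of its intervals. By \eqref{eq:sum}, the assignments obtained in this way are exactly those that respect the types.

Two intervals from the same class intersect. An interval of class $V$ meets all intervals of classes $L$ and $R$, and an interval of class $W$ meets all intervals of every class. For each remaining pair of classes the spans are disjoint. Therefore Lemma~\ref{l:det} gives $\det(I-yM)=(LR+V)T+W$.
\end{proof}

We fix one such pattern and call it the \emph{pattern of the scheme}. The next result shows that for a separated scheme only the controlled degrees matter.

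\begin{lem}\label{l:reduce}
Let $\A$ be the pattern of a separated scheme.
\begin{enumerate}[$(a)$]
\item $\A$ realizes $f$ if and only if the main variables can be assigned values with $c_j=f_j$ for all $j\in S$.
\item A real matrix with pattern $\A$ has the strong property if and only if the Jacobian matrix of $(c_j)_{j\in S}$ with respect to the main variables has rank $|S|$ at the corresponding assignment.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$: Necessity follows from Lemma~\ref{l:pattern}. For sufficiency, fix the main variables. Since the scheme is separated, no choice of the auxiliary variables affects $c_j$ for $j\in S$. We have $c_1=\ell_1+r$. Since $\deg LR<2m$, we also have $c_n=\nu v_{2m}+w_n$. Take $\nu=1$, and use \eqref{eq:sum} to choose $\ell_1,r,v_{2m},w_n$ with $c_1=f_1$ and $c_n=f_n$.

The remaining variables are free, and there is exactly one of each degree $j\in[2,n-1]\setminus S$. Call it $u_j$. Thus $u_j=\ell_j$ for $j\le4$, $u_j=v_j$ for $5\le j<2m$, and $u_j=w_j$ for $j\ge2m$. By \eqref{eq:scheme}, $c_j-u_j$ involves no $u_i$ with $i\ge j$. So the $u_j$ can be chosen in increasing order of $j$ to make $c_j=f_j$.

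$(b)$: The map from the nonzero entries of the matrix to the variables has surjective derivative. Hence the strong property says that the Jacobian matrix of $(c_1,\dots,c_n)$ with respect to all the variables has rank $n$. The rows indexed by $S$ vanish in the auxiliary columns. The other rows form a triangular matrix with unit diagonal in the columns of $\ell_1$, the $u_j$ and $w_n$. The claim follows.
\end{proof}

\subsection{A switch}\label{ss:switch}

A spectrally arbitrary pattern must realize all values of its controlled coefficients, whereas we want to impose equations only for special values. The next example shows the device that reconciles these demands.

\begin{ex}\label{ex:switch}
Let $m=16$, $S=\{7,15\}$, and
\[
L_0=\mu y^5+\kappa y^{13},\qquad R_0=zy^2,\qquad T_0=\lambda y^8,
\]
where $\kappa$ is positive and $\mu,z,\lambda$ are free. Then
\[
c_7=z\mu,\qquad c_{15}=\kappa z+\lambda c_7,
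\]
so the scheme is separated. Let $f$ be given and put $\kappa=1$. If $f_7=0$, take $z=f_{15}$ and $\mu=\lambda=0$. If $f_7\neq0$, take $z=1$, $\mu=f_7$ and $\lambda=(f_{15}-1)/f_7$. By Lemma~\ref{l:reduce}, the pattern is spectrally arbitrary.

The variable $z$ acts as a switch. It is forced to be zero when $f_7=f_{15}=0$, and it can be taken nonzero in every other case.
\end{ex}

\begin{cor}\label{c:super}
There is an irreducible sign pattern $\A$ of order $48$, and a superpattern $\mathcal B$ with one more nonzero entry, such that over every ordered field $\A$ is spectrally arbitrary and $\mathcal B$ is not potentially nilpotent. The same holds for $\A^*$ and $\mathcal B^*$ over every field with at least three elements.
\end{cor}

\begin{proof}
Let $\A$ be the pattern in Example~\ref{ex:switch}. Form $\mathcal B$ by adding one interval of length $7$ from the class of $V$, and let $\omega\ne0$ denote its weight. This adds $\omega y^7$ to $V$, so now $c_7=z\mu+\omega$ and $c_{15}=\kappa z+\lambda c_7$. If both vanish, then $z=0$ and hence $\omega=0$, a contradiction.
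\end{proof}

The determinant of $\A$ has exactly two terms, one of which comes from the cycle on $[1,48]$. A spectrally arbitrary subpattern must keep both terms, and so it is irreducible. Hence the superpattern conjecture, which was stated in \cite{DJOD} for minimal spectrally arbitrary patterns, fails for an irreducible minimal one.

\section{Systems of equations and products of quadratics}\label{s:systems}

In this section and the next we fix a sentence
\[
\Phi=\forall x_1\cdots\forall x_s\ \theta(x_1,\dots,x_s),\qquad\text{where}\quad\theta(\bx)=\exists\bx'\,\varphi(\bx,\bx').
\]

\subsection{A normal form}\label{ss:normal}

A matrix can be rescaled without changing its pattern, so the values $x_i$ must be presented to a pattern as ratios.

\begin{defn}\label{d:input}
If $s\ge1$, an \emph{input} is a list of pairs $(p_i,q_i)\in\F^2$ for $i=0,\dots,s$. It is \emph{admissible} if either $q_0p_0p_1\cdots p_s=0$, or $\theta(\bx)$ holds at the point
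\[
x_i=\frac{q_ip_0}{p_iq_0}\qquad(i=1,\dots,s).
\]
If $s=0$, the only input is the empty list, and it is admissible if and only if $\Phi$ is true.
\end{defn}

Taking $p_0=\dots=p_s=q_0=1$ and $q_i=x_i$ for $i\ge1$ shows that
\begin{equation}\label{eq:adm}
\text{$\Phi$ is true in $\F$ if and only if every input is admissible.}
\end{equation}
Admissibility is unchanged by a substitution
\begin{equation}\label{eq:scale}
(p_i,q_i)\mapsto(\rho_ip_i,\ \rho_i\tau q_i),\qquad\text{where $\tau$ and all $\rho_i$ are nonzero.}
\end{equation}

\begin{defn}\label{d:basic}
A \emph{basic system} in the unknowns $\xi_0,\dots,\xi_k$ consists of a set $E\subseteq[0,k]^4$ and a set $\Pi\subseteq[1,k]$ that contains $1$. A \emph{solution} is a vector $\xi\in\F^{k+1}$ such that $\xi_0=0$, $\xi_1=1$, $\xi_\alpha$ is positive for all $\alpha\in\Pi$, and
\[
\xi_\gamma=\xi_\delta+\xi_\alpha\xi_\beta\qquad\text{for all }(\alpha,\beta,\gamma,\delta)\in E.
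\]
We require $E$ to contain, for all $\alpha,\beta,\gamma\in[0,k]$, the quadruples
\begin{equation}\label{eq:trivial}
(\alpha,0,\gamma,\gamma),\qquad(0,\beta,\gamma,\gamma),\qquad(\gamma,1,\gamma,0).
\end{equation}
\end{defn}

The equations \eqref{eq:trivial} follow from $\xi_0=0$ and $\xi_1=1$, so including them changes nothing. The next lemma is the standard reduction of a formula to single arithmetic operations, familiar from universality theorems in the style of Mn\"ev \cite{Mnev}.

\begin{lem}\label{l:normal}
One can construct in polynomial time a basic system, together with distinct indices $\alpha_i,\gamma_i\ge2$ for the pairs of an input, such that an input is admissible if and only if there is a solution with $\xi_{\alpha_i}=p_i$ and $\xi_{\gamma_i}=q_i$ for all $i$. The construction does not depend on $\F$.
\end{lem}

\begin{proof}
Let $\psi=\varphi$ if $s=0$. Otherwise let $\psi$ be the formula
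\[
(q_0p_0p_1\cdots p_s=0)\ \vee\ \Big(\varphi(\bx,\bx')\wedge\bigwedge_{i=1}^s(x_ip_iq_0-q_ip_0=0)\Big).
\]
An input is admissible if and only if $\psi$ holds for some $\bx$ and $\bx'$. Moving negations inward, we may assume that $\psi$ is built by $\wedge$ and $\vee$ from conditions $e=0$, $e\ne0$ and, in the ordered case, $e>0$.

Give each subformula a new unknown $\sigma$ and impose the equation shown below. Here $\eta$ is a further new unknown, and $\sigma',\sigma''$ belong to the two parts of a conjunction or disjunction.
\[
\begin{array}{c|l}
e=0&\sigma e=0\\
e\neq0&\sigma=e\eta\\
e>0&\sigma(e-\eta)=0,\text{ with $\eta$ positive}\\
\wedge&\sigma=\sigma'\sigma''\\
\vee&\sigma=\sigma'+\sigma''-\sigma'\sigma''
\end{array}
\]
Finally, require $\sigma=1$ for $\psi$ itself. By induction, a subformula with $\sigma\ne0$ is true, so these equations imply $\psi$. Conversely, if $\psi$ holds, they are satisfied by letting each $\sigma$ be the truth value $0$ or $1$ of its subformula and choosing each $\eta$ accordingly.

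Now introduce an unknown for every subexpression of these equations. This leaves only equations of the forms $\xi_\gamma=\xi_\delta+\xi_\alpha$, $\xi_\gamma=\xi_\alpha\xi_\beta$ and $\xi_\gamma=\xi_\delta$, since a subtraction can be written as an addition. They correspond to the quadruples $(\alpha,1,\gamma,\delta)$, $(\alpha,\beta,\gamma,0)$ and $(0,0,\gamma,\delta)$. Add the quadruples \eqref{eq:trivial}. Let $\Pi$ consist of $1$ and the indices of the unknowns required to be positive, and let $\alpha_i,\gamma_i$ be the indices of $p_i,q_i$.
\end{proof}

\subsection{Blocks}\label{ss:blocks}

Fix the basic system of Lemma~\ref{l:normal}. For $\alpha,\beta,\gamma,\delta\in[0,k]$, define the \emph{blocks}
\[
A_{\alpha\gamma}=a_{\alpha\gamma}+a'_{\alpha\gamma}y+a''_{\alpha\gamma}y^2,\qquad
B_{\beta\delta}=b_{\beta\delta}+b'_{\beta\delta}y+b''_{\beta\delta}y^2 .
\]
In each block, the linear term is omitted if the first index is $0$, and the quadratic term is omitted if the second index is $0$. The remaining coefficients are distinct variables. All constant terms are positive, $a'_{\alpha0}$ is positive for $\alpha\in\Pi$, and the other variables are free. The \emph{block conditions} are
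\begin{align}
[y]\,A_{\alpha\gamma}B_{\alpha\delta}&=0&&\text{for all }\alpha,\gamma,\delta\in[0,k],\label{eq:B1}\\
[y^2]\,A_{\alpha\gamma}B_{\beta\delta}&=0&&\text{for all }(\alpha,\beta,\gamma,\delta)\in E.\label{eq:B2}
\end{align}

\begin{lem}\label{l:blocks}
If $\xi$ is a solution of the basic system, then the choice
\[
A_{\alpha\gamma}=1+\xi_\alpha y+\xi_\gamma y^2,\qquad B_{\beta\delta}=1-\xi_\beta y-\xi_\delta y^2
\]
respects the types and satisfies the block conditions. Conversely, if an assignment satisfies the block conditions, then there are a solution $\xi$ and a nonzero $\tau\in\F$ such that
\[
A_{\alpha\gamma}=a_{\alpha\gamma}\,(1+\tau\xi_\alpha y+\tau^2\xi_\gamma y^2)\qquad\text{for all }\alpha,\gamma.
\]
\end{lem}

\begin{proof}
For the first statement, the omitted terms vanish because $\xi_0=0$, and $a'_{\alpha0}=\xi_\alpha$ is positive for $\alpha\in\Pi$. The coefficients of $y$ and $y^2$ in $A_{\alpha\gamma}B_{\beta\delta}$ are $\xi_\alpha-\xi_\beta$ and $\xi_\gamma-\xi_\alpha\xi_\beta-\xi_\delta$, as required.

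For the converse, read omitted coefficients as zero. Condition \eqref{eq:B1} says that
\[
a'_{\alpha\gamma}/a_{\alpha\gamma}=-b'_{\alpha\delta}/b_{\alpha\delta}\qquad\text{for all }\gamma,\delta.
\]
So this value depends only on $\alpha$; call it $X_\alpha$. Then $X_0=0$, and $X_\alpha$ is positive for $\alpha\in\Pi$. In particular, $\tau=X_1$ is positive. Dividing \eqref{eq:B2} by $a_{\alpha\gamma}b_{\beta\delta}$ gives
\[
\frac{a''_{\alpha\gamma}}{a_{\alpha\gamma}}=-\frac{b''_{\beta\delta}}{b_{\beta\delta}}+X_\alpha X_\beta .
\]
The first two families in \eqref{eq:trivial} now show that, for fixed $\gamma$, all the ratios $a''_{\alpha\gamma}/a_{\alpha\gamma}$ and $-b''_{\beta\gamma}/b_{\beta\gamma}$ have a common value $Y_\gamma$. Thus $Y_0=0$ and
\[
Y_\gamma=Y_\delta+X_\alpha X_\beta\qquad\text{for all }(\alpha,\beta,\gamma,\delta)\in E.
\]
The third family in \eqref{eq:trivial} gives $Y_\gamma=\tau X_\gamma$. Put $\xi_\alpha=X_\alpha/\tau$, so that $X_\alpha=\tau\xi_\alpha$ and $Y_\gamma=\tau^2\xi_\gamma$. Dividing the last display by $\tau^2$ shows that $\xi$ is a solution.
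\end{proof}

\section{The Universality Theorem}\label{s:main}

\subsection{Construction of the pattern}\label{ss:construction}

We place the blocks in $L$ and $R$ so far apart that their products do not overlap, as in Kronecker substitution. We then attach the switch of Example~\ref{ex:switch} to all the block conditions at once.

Let $N=(k+1)^2$. List the blocks $A_{\alpha\gamma}$ as $A^{(1)},\dots,A^{(N)}$ and the blocks $B_{\beta\delta}$ as $B^{(1)},\dots,B^{(N)}$. Let $B^{(N+1)}=b_*$ be a constant block, where $b_*$ is a new positive variable. Put $D=5N(N+2)$ and
\[
d(g,h)=3D+5(N+2)(g-1)+5h\qquad(1\le g\le N,\ \ 0\le h\le N+1).
\]
The intervals $[d(g,h),d(g,h)+4]$ partition $[3D,4D-1]$.

For $h\ge1$ and $i\in\{1,2\}$, we call $j=d(g,h)+i$ the \emph{address} of the coefficient $[y^i]A^{(g)}B^{(h)}$, and we denote that coefficient by $e_j$. Let $J$ be the set of addresses of the coefficients in \eqref{eq:B1} and \eqref{eq:B2}. So the block conditions say that $e_j=0$ for all $j\in J$. For each pair of an input, let $j_i$ and $j_i+1$ be the addresses of
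\[
[y]A_{\alpha_i\gamma_i}B^{(N+1)}=b_*a'_{\alpha_i\gamma_i}\qquad\text{and}\qquad[y^2]A_{\alpha_i\gamma_i}B^{(N+1)}=b_*a''_{\alpha_i\gamma_i}.
\]
Let $J'$ be the set of these addresses. It is disjoint from $J$. The variables $a'_{\alpha_i\gamma_i}$ and $a''_{\alpha_i\gamma_i}$ are present and free, because $\alpha_i,\gamma_i\ge2$.

\begin{defn}\label{d:APhi}
The pattern $\A_\Phi$ is the pattern of the scheme with $m=9D$, $S=J\cup J'\cup\{8D\}$, and
\begin{align*}
L_0&=\sum_{j\in J}\mu_jy^{j-2D}+\sum_{g=1}^Ny^{d(g,0)}A^{(g)}+\kappa y^{6D},\\
R_0&=\sum_{h=1}^{N+1}y^{5h}B^{(h)}+zy^{2D},\\
T_0&=\sum_{j\in J}\lambda_jy^{8D-j}.
\end{align*}
Here $\kappa$ is positive, and $z$ and all $\mu_j$ and $\lambda_j$ are free.
\end{defn}

The three parts of $L_0$ have degrees in $[D,2D-1]$, $[3D,4D-1]$ and $\{6D\}$. The sum in $R_0$ has degrees in $[5,5N+5]$, and $5N+5<D$. The degrees in $T_0$ lie in $[4D+1,5D]$. So this is a scheme, and its order is $27D$.

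\begin{lem}\label{l:coeffs}
The controlled coefficients of this scheme are
\begin{align}
c_j&=e_j&&(j\in J'),\label{eq:cin}\\
c_j&=e_j+z\mu_j&&(j\in J),\label{eq:ctest}\\
c_{8D}&=\kappa z+\sum_{j\in J}\lambda_jc_j.\label{eq:cswitch}
\end{align}
In particular, the scheme is separated.
\end{lem}

\begin{proof}
Put $B^{(0)}=1+ry$ and $R'=\sum_{h=0}^{N+1}y^{5h}B^{(h)}$. Then $R=R'+zy^{2D}$ and $\deg R'<D$. The product $LR$ is the sum of the eight products described in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\text{times }R'&\text{times }zy^{2D}\\ \hline
1+\ell_1y+\dots+\ell_4y^4&\text{degree}<3D&\text{degree}<3D\\
\sum_{j}\mu_jy^{j-2D}&\text{degree}<3D&\sum_{j\in J}z\mu_jy^j\\
\sum_gy^{d(g,0)}A^{(g)}&\sum_{g,h}y^{d(g,h)}A^{(g)}B^{(h)}&\text{degrees in }[5D,6D]\\
\kappa y^{6D}&\text{degrees in }[6D,7D]&\kappa zy^{8D}
\end{array}
\]
Each $A^{(g)}B^{(h)}$ has degree at most four, so different pairs $(g,h)$ contribute to different degrees. Also, $V$ has no term with degree in $S$. Hence $[y^j](LR+V)$ equals $e_j$ for $j\in J'$, equals $e_j+z\mu_j$ for $j\in J$, and equals $\kappa z$ for $j=8D$.

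Neither $W$ nor $\nu y^m$ contributes to \eqref{eq:scheme} in degrees up to $8D$. Every term of $T_0$ has degree greater than $4D$, so $c_j=[y^j](LR+V)$ for $j\in J\cup J'$. This proves \eqref{eq:cin} and \eqref{eq:ctest}. Finally,
\[
c_{8D}=[y^{8D}](LR+V)+\sum_{j\in J}\lambda_j\,[y^j](LR+V),
\]
which is \eqref{eq:cswitch}.
\end{proof}

\subsection{The polynomials that are realized}\label{ss:realized}

Call a monic polynomial $f$ of degree $27D$ \emph{degenerate} if $f_j=0$ for all $j\in J\cup\{8D\}$. The \emph{input of $f$} is the list of pairs $(p_i,q_i)=(f_{j_i},f_{j_i+1})$. The next result solves the inverse eigenvalue problem for $\A_\Phi$, in both the ordered and the unordered case.

\begin{thm}\label{t:realized}
The pattern $\A_\Phi$ realizes every nondegenerate polynomial. It realizes a degenerate polynomial $f$ if and only if the input of $f$ is admissible.
\end{thm}

\begin{proof}
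By Lemmas~\ref{l:reduce} and~\ref{l:coeffs}, we must decide when the main variables can be chosen so that $c_j=f_j$ in \eqref{eq:cin}--\eqref{eq:cswitch}.

\medskip\noindent{\bf Case 1.} $f$ is nondegenerate.

Set all positive main variables equal to $1$. Put $a'_{\alpha_i\gamma_i}=p_i$ and $a''_{\alpha_i\gamma_i}=q_i$, and set the other free variables of the blocks equal to $0$. Then $c_j=f_j$ for $j\in J'$.

If $f_{8D}\ne0$, take $z=f_{8D}$ and all $\lambda_j=0$. If $f_{8D}=0$, choose $j^*\in J$ with $f_{j^*}\ne0$, and take $z=1$, $\lambda_{j^*}=-1/f_{j^*}$ and all other $\lambda_j=0$. In both situations $z\neq0$, so we may put $\mu_j=(f_j-e_j)/z$ for $j\in J$. Then \eqref{eq:ctest} gives $c_j=f_j$ for $j\in J$, and \eqref{eq:cswitch} gives $c_{8D}=f_{8D}$.

\medskip\noindent{\bf Case 2.} $f$ is degenerate.

Suppose that the input of $f$ is admissible. By Lemma~\ref{l:normal}, there is a solution $\xi$ with $\xi_{\alpha_i}=p_i$ and $\xi_{\gamma_i}=q_i$. Choose the blocks as in the first statement of Lemma~\ref{l:blocks}, put $b_*=\kappa=1$, and set $z$ and all $\mu_j$ and $\lambda_j$ equal to $0$. Then $c_j=f_j$ for $j\in J'$, and $c_j=0=f_j$ for $j\in J\cup\{8D\}$.

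Conversely, suppose that an assignment has $c_j=f_j$ for all $j\in S$. Equation \eqref{eq:cswitch} reads $\kappa z=0$, so $z=0$. Then \eqref{eq:ctest} shows that the block conditions hold. Let $\xi$ and $\tau$ be given by Lemma~\ref{l:blocks}. By \eqref{eq:cin},
\[
(p_i,q_i)=(\rho_i\xi_{\alpha_i},\ \rho_i\tau\xi_{\gamma_i}),\qquad\text{where }\rho_i=b_*a_{\alpha_i\gamma_i}\tau\ne0.
\]
The input formed by the pairs $(\xi_{\alpha_i},\xi_{\gamma_i})$ is admissible by Lemma~\ref{l:normal}. The input of $f$ is obtained from it by a substitution \eqref{eq:scale}, so it is admissible too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
As an interval pattern, $\A_\Phi$ is irreducible and Hessenberg. Its order is $O(k^4)$, and each step of its construction takes polynomial time. Since $J'$ is disjoint from $J\cup\{8D\}$, every input is the input of some degenerate polynomial. So $(a)$ and $(b)$ follow from Theorem~\ref{t:realized} and \eqref{eq:adm}. The polynomial $t^{27D}$ is degenerate. If $s=0$, its input is the empty list, which is admissible exactly when $\Phi$ is true. This proves $(c)$.
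\end{proof}

Over $\R$, the two cases in Theorem~\ref{t:realized} are distinguished exactly by the strong property.

\begin{prop}\label{p:strong}
A real monic polynomial $f$ of degree $27D$ is realized by a matrix with pattern $\A_\Phi$ and the strong property if and only if $f$ is nondegenerate. Consequently, every superpattern of $\A_\Phi$ realizes every nondegenerate real polynomial.
\end{prop}

\begin{proof}
We use Lemma~\ref{l:reduce}$(b)$. If $f$ is nondegenerate, take the assignment in Case~1, which has $z\ne0$. Differentiate \eqref{eq:cin}, \eqref{eq:ctest} and \eqref{eq:cswitch} with respect to the variables $a'_{\alpha_i\gamma_i},a''_{\alpha_i\gamma_i}$, then the $\mu_j$, and then $\kappa$. The resulting square matrix is triangular, and each diagonal entry is $b_*$ or $z$. So the strong property holds.

If $f$ is degenerate, then every realization has $z=0$ and $c_j=0$ for $j\in J$. Let $j^*\in J$ be the address of $[y]A_{00}B_{00}$. This coefficient is identically zero, so $c_{j^*}=z\mu_{j^*}$. At any realization, therefore,
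\[
dc_{j^*}=\mu_{j^*}\,dz\qquad\text{and}\qquad dc_{8D}-\sum_{j\in J}\lambda_j\,dc_j=\kappa\,dz .
\]
Hence the differentials $dc_j$ with $j\in S$ are linearly dependent. The last statement follows from Proposition~\ref{p:NJ}.
\end{proof}

\section{Applications}\label{s:apps}

\subsection{Dependence on the field}\label{ss:fields}

The next result answers Questions (a), (b) and (c) of Section~\ref{ss:questions}.

\begin{cor}\label{c:QRC}
For every subset $\mathcal C$ of $\{\Q,\R,\C\}$ there is an irreducible zero-nonzero pattern that is spectrally arbitrary over each field in $\mathcal C$ and over none of the remaining ones. In particular, the conjecture of McDonald and Melvin fails for irreducible patterns, both for $\Q\subset\R$ and for $\R\subset\C$.
\end{cor}

\begin{proof}
Among these three fields, the sentences
\begin{gather*}
\forall x\ (x^2\ne2),\qquad\forall x\,\exists x'\ \big(x^2\ne-1\ \wedge\ (x')^2=2\big),\\
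\exists x'\ \big((x')^2=-1\big)
\end{gather*}
hold only in $\Q$, only in $\R$, and only in $\C$, respectively. After renaming variables, a disjunction of $\forall\exists$ sentences is equivalent to a $\forall\exists$ sentence. Apply Theorem~\ref{t:main}$(b)$ to the appropriate disjunction, or to $1=0$ if $\mathcal C$ is empty.
\end{proof}

\begin{ex}
The sentence $\forall x\,(x^2\neq-1)$ gives a pattern that is spectrally arbitrary over $\Q$, over $\R$, and over the finite fields of order congruent to $3$ modulo $4$, but over no algebraically closed field. The sentence $\forall x\,(x^3=x)$ gives a pattern that is spectrally arbitrary over the field with three elements and over no other field.
\end{ex}

To describe all the possibilities, we use the theorem of Chang, \L o\'s and Suszko \cite[Theorem 3.2.3]{CK}. It states that the models of a first-order theory are closed under unions of chains if and only if the theory has a set of $\forall\exists$ axioms.

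\begin{cor}\label{c:classes}
For a class $\mathcal C$ of fields, the following are equivalent.
\begin{enumerate}[$(a)$]
\item Some irreducible zero-nonzero pattern is spectrally arbitrary over exactly the fields in $\mathcal C$.
\item Some zero-nonzero pattern is spectrally arbitrary over exactly the fields in $\mathcal C$.
\item $\mathcal C$ is defined by one first-order sentence in the language of rings, is closed under unions of chains, and contains no field with two elements.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly $(a)$ implies $(b)$. Assume $(b)$. As observed in \cite{Sh3}, spectral arbitrariness of a given pattern is a $\forall\exists$ sentence: for all $f_1,\dots,f_n$ there exist nonzero entries that produce these coefficients. Such a sentence is preserved under unions of chains. Over the field with two elements a pattern describes only one matrix, so it is not spectrally arbitrary. Thus $(c)$ holds.

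Assume $(c)$. By the theorem just quoted, $\mathcal C$ is defined by a set of order-free $\forall\exists$ sentences. By compactness finitely many of them suffice, and their conjunction is equivalent to a single $\forall\exists$ sentence $\Phi$. By Theorem~\ref{t:main}$(b)$, the pattern $\A_\Phi^*$ satisfies $(a)$.
\end{proof}

\subsection{Recognizing spectrally arbitrary patterns}\label{ss:complexity}

We turn to Question (d). The class $\forall\exists\R$ consists of the decision problems with a polynomial-time many-one reduction to deciding the truth of $\forall\exists$ sentences in $\R$. The class $\exists\R$ is defined in the same way by sentences with no universal quantifiers. The class $\exists\R$ contains NP, and $\forall\exists\R$ contains the class $\Pi_2^{\rm p}$ of the polynomial hierarchy. See \cite{SS} for background and for other complete problems.

\begin{cor}\label{c:complexity}
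Deciding whether a pattern is spectrally arbitrary over $\R$ is $\forall\exists\R$-complete, and deciding whether it is potentially nilpotent over $\R$ is $\exists\R$-complete. Both statements hold for sign patterns and for zero-nonzero patterns, and remain true when the pattern is required to be irreducible and Hessenberg.
\end{cor}

\begin{proof}
The characteristic polynomial can be computed by a fixed sequence of polynomially many additions, subtractions and multiplications \cite{Berk}. Quantifying the entries and the intermediate results existentially gives a sentence of the required form and of polynomial length. This proves membership.

Hardness for sign patterns follows from Theorem~\ref{t:main}$(a)$ and $(c)$. For zero-nonzero patterns, first move negations inward as in Lemma~\ref{l:normal}. Then replace each condition $e>0$ by $e\eta^2-1=0$, with a new existential variable $\eta$. The new sentence is order-free and has the same truth value in $\R$. Now apply Theorem~\ref{t:main}$(b)$ and $(c)$.
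\end{proof}

\begin{cor}\label{c:undecidable}
No algorithm decides whether an irreducible zero-nonzero pattern is spectrally arbitrary over $\Q$. The same holds for irreducible sign patterns.
\end{cor}

\begin{proof}
Koenigsmann \cite{Koe} proved that $\mathbb Z$ is defined in $\Q$ by a universal formula in the language of rings. So ``$x\notin\mathbb Z$'' is an existential condition on $x\in\Q$. For $P\in\mathbb Z[x_1,\dots,x_s]$, the statement
\[
\forall\bx\ \big(P(\bx)\ne0\ \vee\ x_1\notin\mathbb Z\ \vee\dots\vee\ x_s\notin\mathbb Z\big)
\]
can therefore be written as an order-free $\forall\exists$ sentence $\Phi$. By Theorem~\ref{t:main}, each of $\A_\Phi$ and $\A_\Phi^*$ is spectrally arbitrary over $\Q$ if and only if $P$ has no integer zero. By the negative solution of Hilbert's tenth problem \cite{Mat}, no algorithm decides the latter.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

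Apart from the field with two elements, the only restrictions on how spectral arbitrariness depends on the field are those imposed by the logical form of its definition. Irreducibility adds no further restriction. In particular, for an irreducible pattern none of the following implications holds.
\begin{itemize}
\item If it is spectrally arbitrary over $\Q$, then it is so over $\R$.
\item If it is spectrally arbitrary over $\R$, then it is so over $\C$.
\item If it is spectrally arbitrary, then so are its superpatterns.
\item If it is spectrally arbitrary over $\R$, then it has a nilpotent realization with the strong property.
\end{itemize}

We have made no attempt to keep the patterns small, and it would be interesting to know the least order of a pattern that is spectrally arbitrary over $\R$ but not over $\C$. Our patterns of order $n$ have roughly $3n$ nonzero entries. They therefore do not bear on Shitov's conjecture \cite[Conjecture 7]{Sh3} that a pattern which is spectrally arbitrary over $\Q$ has at least $2n$ nonzero entries.

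\end{document}
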